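\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\proj}{\mathbf P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\overline M}
\newcommand{\ff}{\mathbf f}
\newcommand{\pp}{\mathbf p}
\newcommand{\ee}{\mathbf e}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cs}{\varsigma}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hr}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lang}{\left\langle}
\newcommand{\rang}{\right\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Completed cycles from one marked point}
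\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

\subsubsection{}

The GW/H correspondence of Okounkov and Pandharipande \cite{OP1} says that
the descendents of the point class of a target curve may be traded for
ramification conditions, the completed cycles. We give a short proof of the
correspondence, for all targets, degrees, and relative conditions.

The original proof occupies two papers. In \cite{OP1}, degeneration shows
that some substitution rule exists, and its leading term is found
geometrically. A positivity argument in the algebra of shifted symmetric
functions then identifies the rule, provided the stationary invariants of
$\proj^1$ are known for \emph{every} number of marked points. These
invariants are computed in \cite{OP2}. There, the ELSV formula \cite{ELSV}
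is continued from integer to complex arguments, in arbitrarily many
variables. The continuation needs convergence estimates on the infinite
wedge and a delicate commutator calculation.

\subsubsection{}

We need only \emph{one} marked point. Degeneration reduces the
correspondence to the $1$-point invariants of $\proj^1$ relative to
$\infty$, and we compute these directly.

In the localization formula, a marked point carrying $w/(1-w\psi)$ enters in
the same way as an edge of degree $w$. When $w$ is a positive integer, the
marked point can therefore be removed at the price of one more edge. What
remains is determined by the integral of $1$, which vanishes in positive
dimension. The resulting expression is visibly rational in $w$, and its value
at $w=0$ is the completed cycle.

From Gromov-Witten theory we quote three general tools: the branch morphism,
the degeneration formula, and relative virtual localization. The last takes
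the place of the absolute localization used in \cite{OP2}. The algebraic
input is the classical character theory of the symmetric group. We assume no
result of \cite{OP1,OP2}, and the value of no Hodge integral. In particular,
the ELSV formula and the degree $0$ invariants are not assumed.

\subsubsection{}

The closest earlier work is \cite{OP2,OP3}, and several ideas are taken from
it. The likeness between marked points and edges, the conjugated operators
\eqref{defE}, and the plan of interpolating from integers all appear in
\cite{OP2}. Relative localization for $(\proj^1,\infty)$ is used in
\cite{OP3}, with the results of \cite{OP1,OP2} as input. Lemma \ref{rubber}
and its proof are due to Liu, Liu, and Zhou \cite{LLZ}. Graber and Vakil
observed that relative localization yields the ELSV formula \cite{GV1}.
Our contribution is to notice that the relative $1$-point calculation can be
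done first, with no earlier evaluation to lean on. Interpolation then
amounts to comparing two rational functions of one variable, and the other
steps of the original proof are not needed.

\subsubsection{}

Two other approaches should be mentioned. Rossi \cite{R} and Dubrovin
\cite{Du} recover the stationary theory from the quantum Hamiltonians of
symplectic field theory. They start from an explicit series for these
Hamiltonians, which is equivalent to knowing the relative $1$-point
invariants.

Buryak, Shadrin, Spitz, and Zvonkine \cite{BSSZ} integrate powers of $\psi$
over double ramification cycles by a recursion valid at points of nonzero
multiplicity. The correspondence concerns multiplicity zero, for which they
appeal to \cite{OP1}. One can appeal instead to the polynomiality of the
double ramification cycle \cite{Sp}. That result rests on Pixton's formula,
which is itself proved by relative localization, for an orbifold target
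\cite{JPPZ}.

\subsection{Gromov-Witten theory}

For a partition $\mu$, we write $|\mu|$ for the size, $\ell(\mu)$ for the
length, and $m_i(\mu)$ for the number of parts equal to $i$. We set
$\zz(\mu)=\prod_i i^{m_i(\mu)}\,m_i(\mu)!$.

Fix a connected nonsingular complex projective curve $X$, distinct points
$q_1,\dots,q_l\in X$, and partitions $\eta^1,\dots,\eta^l$ of $d\ge 0$. Let
$$
\M^\bullet_{g,n}(X,\eta^1,\dots,\eta^l)
$$
be the space of degree $d$ relative stable maps with $n$ marked points and
profile $\eta^j$ over $q_j$. The points over $q_j$ are not numbered, and the
domain may be disconnected. The virtual dimension is $r+n$, where
\begin{equation}\label{defr}
r=2g-2+d\,(2-2g(X))-\sum_j\big(d-\ell(\eta^j)\big).
\end{equation}
We exclude connected components of the domain which are both contracted and
unmarked. Such a component has positive virtual dimension and carries no
insertion, so no invariant is affected.

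With $\omega\in H^2(X,\Q)$ the class of a point, the stationary invariants are
$$
\lang \prod_{i=1}^n\tau_{k_i}(\omega),\eta^1,\dots,\eta^l\rang^{\bullet X}_d
=\int_{[\M^\bullet_{g,n}(X,\eta^1,\dots,\eta^l)]^{vir}}
\prod_{i=1}^n\psi_i^{k_i}\ev_i^*(\omega).
$$
Here $g$ is determined by $r=\sum k_i$, and the invariant is zero if there is
no such $g$. The absolute theory is the case $l=0$.

\subsection{Hurwitz theory}

The Hurwitz number $\Hr^X_d(\eta^1,\dots,\eta^l)$ counts possibly
disconnected covers of $X$ with profile $\eta^j$ over $q_j$ and no other
branching. Each cover is weighted by the inverse of its number of
automorphisms. In terms of the central characters of the symmetric group,
$$
\ff_\nu(\la)=\frac{d!}{\zz(\nu)}\,\frac{\chi^\la_\nu}{\dim\la},
\qquad |\nu|=|\la|=d,
$$
the classical formula of Frobenius and Burnside reads
\begin{equation}\label{burnside}
\Hr^X_d(\eta^1,\dots,\eta^l)=\sum_{|\la|=d}
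\left(\frac{\dim\la}{d!}\right)^{2-2g(X)}\prod_j\ff_{\eta^j}(\la).
\end{equation}

Following \cite{OP1}, we also admit profiles $\mu$ of size different from
$d=|\la|$. If $|\mu|>d$, put $\ff_\mu(\la)=0$. Otherwise, add parts equal to
$1$ to $\mu$ to obtain a partition $\nu$ of $d$, and put
\begin{equation}\label{pad}
\ff_\mu(\la)=\binom{m_1(\nu)}{m_1(\mu)}\,\ff_\nu(\la).
\end{equation}
Formula \eqref{burnside} then defines $\Hr^X_d$ for arbitrary partitions and,
by multilinearity, for their linear combinations.

\subsection{Completed cycles}

Let $\cs(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\cs(z)/z$. For a partition $\la$,
define
$$
\ee(\la,z)=\frac1{\cs(z)}+\sum_{i\ge1}
\left(e^{z(\la_i-i+\frac12)}-e^{z(-i+\frac12)}\right),
\qquad \pp_k(\la)=k!\,[z^k]\,\ee(\la,z),
$$
where $[z^k]$ extracts a Laurent coefficient at $z=0$. For $k\ge1$, the
\emph{completed cycle} is the finite linear combination of partitions
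$$
\overline{(k)}=\sum_\mu\rho_{k,\mu}\cdot(\mu)
\qquad\text{such that}\qquad
\sum_\mu\rho_{k,\mu}\,\ff_\mu=\frac{\pp_k}{k}.
$$
There is at most one such combination, because $\ff_\mu(\la)$ vanishes for
$|\la|<|\mu|$ and character tables are invertible. Existence is usually
deduced from a theorem of Kerov and Olshanski \cite{KO}. We will obtain it
directly in Section \ref{scoef}.

\subsection{The GW/H correspondence}

The following is Theorem 1 of \cite{OP1}.

\begin{tm}\label{main}
For every $X$, all $d\ge0$, all $k_1,\dots,k_n\ge0$, and all partitions
$\eta^1,\dots,\eta^l$ of $d$,
\begin{multline*}
\lang \prod_{i=1}^n\tau_{k_i}(\omega),\eta^1,\dots,\eta^l\rang^{\bullet X}_d\\
=\frac1{\prod k_i!}\,
\Hr^X_d\left(\overline{(k_1+1)},\dots,\overline{(k_n+1)},
\eta^1,\dots,\eta^l\right).
\end{multline*}
\end{tm}

\subsection{Plan of the paper}

Section \ref{sgeom} states the three geometric results which we quote.
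Section \ref{salg} contains a calculation with symmetric functions.
In Section \ref{sP1}, we evaluate the $1$-point invariants of $\proj^1$
relative to $\infty$ and deduce Theorem \ref{main}.

\section{The geometry of relative maps}\label{sgeom}

\subsection{The branch morphism}

The construction of Fantechi and Pandharipande \cite{FanP}, in its relative
form \cite{GV2,LLZ}, gives a morphism
$$
\br:\M^\bullet_{g,0}(X,\eta^1,\dots,\eta^l)\to\Sym^rX.
$$
It records the branching beyond that prescribed at the points $q_j$, and it
commutes with automorphisms of $(X,q_1,\dots,q_l)$. Over the reduced divisors
which avoid the $q_j$, the moduli space parameterizes ordinary Hurwitz covers,
it is nonsingular of the expected dimension, and $\br$ is \'etale. Therefore
\begin{equation}\label{branch}
\int_{[\M^\bullet_{g,0}(X,\eta^1,\dots,\eta^l)]^{vir}}\br^*[\mathrm{pt}]
=\Hr^X_d\big(\eta^1,\dots,\eta^l,(2)^r\big),
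\end{equation}
where $(2)^r$ stands for $r$ simple branch points. The case $r=0$ says that
relative invariants without descendents are Hurwitz numbers.

\subsection{Degeneration}

Let $X$ degenerate to the union of $X$ and $n$ rational tails, with the $i$th
point condition moving to the $i$th tail. The degeneration formula
\cite{L} (see also \cite{IP,LR}) is a sum over the profiles $\nu^i$ at the
nodes, with weights $\zz(\nu^i)$, of products of relative invariants of the
components. By \eqref{branch}, the component $X$ contributes a Hurwitz
number, so
\begin{multline}\label{degen}
\lang \prod_{i=1}^n\tau_{k_i}(\omega),\eta^1,\dots,\eta^l\rang^{\bullet X}_d\\
=\sum_{|\nu^1|=\dots=|\nu^n|=d}
\Hr^X_d(\nu^1,\dots,\nu^n,\eta^1,\dots,\eta^l)
\prod_{i=1}^n\zz(\nu^i)\lang\tau_{k_i}(\omega),\nu^i\rang^{\bullet\proj^1}_d.
\end{multline}

\subsection{Localization}\label{sloc}

\subsubsection{}

Let $\C^\times$ act on $\proj^1$ with tangent weights $t$ at $0$ and $-t$ at
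$\infty$. On a proper moduli space of virtual dimension $D$, an equivariant
class of complex degree $j$ integrates to a multiple of $t^{j-D}$. The
integral vanishes if $j<D$ and equals the ordinary integral if $j=D$. We set
$t=1$ from now on.

We recall the localization formula of Graber and Vakil
\cite[Section 3]{GV2}, based on \cite{GP}, for maps to $\proj^1$ with profile
$\nu$ over $\infty$. The target $\proj^1$ is also treated explicitly, with
disconnected domains, in \cite[Section 1.3]{FP2}.

A fixed map has three parts. The \emph{edges} are covers
$x\mapsto x^{\mu_i}$ of $\proj^1$, whose degrees form a partition $\mu$ of
$d$. The \emph{vertices} are the connected components of the fiber over $0$.
The \emph{rubber}, which may be absent, is a map to a non-rigid chain of lines
attached at $\infty$, with profiles $\mu$ and $\nu$ at the two ends. In our
integrals, no marked point will lie on the rubber.

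\subsubsection{}

If the domain of the rubber has genus $g_\infty$, the branch divisor has
multiplicity
$$
b=2g_\infty-2+\ell(\mu)+\ell(\nu)>0
$$
at $\infty$. If the rubber is absent, then $b=0$. Let $\M^\sim_b(\mu,\nu)$ be
the space of rubber maps, and let $\Psi$ be the cotangent class of the chain
at the end carrying $\mu$. Define
$$
\sR_0(\mu,\nu)=\frac{\delta_{\mu,\nu}}{\zz(\mu)},\qquad
\sR_b(\mu,\nu)=\int_{[\M^\sim_b(\mu,\nu)]^{vir}}\frac1{-1-\Psi}
\quad(b>0).
$$
For the vertices, let $\mathbb E$ be the Hodge bundle and define
$$
\sL_g(a_1,\dots,a_n)=\int_{\M_{g,n}}c(\mathbb E^\vee)
\prod_{i=1}^n\frac{a_i}{1-a_i\psi_i},
$$
with the unstable values
$$
\sL_0(a)=\frac1a,\qquad \sL_0(a_1,a_2)=\frac{a_1a_2}{a_1+a_2}.
$$
In the stable cases, $\sL_g$ is a polynomial. In all cases, it is a symmetric
rational function which is regular at positive arguments.

\subsubsection{}\label{srules}

Number the edges. The localization formula for an integral over
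$\M^\bullet_{g,0}(\proj^1,\nu)$ is a sum over $\mu$, over $b$, over the ways
of grouping the edges into vertices, and over the genera $g_v$ of the
vertices, subject to
\begin{equation}\label{count}
r=d+\ell(\mu)+\sum_v(2g_v-2)+b.
\end{equation}
For the integrand $1$, the summand is the product of the following factors:
\begin{enumerate}
\item[(i)] $\mu_i^{\mu_i}/\mu_i!$ for each edge,
\item[(ii)] $\sL_{g_v}(a_1,\dots,a_n)$ for each vertex $v$ with edges of
degrees $a_1,\dots,a_n$,
\item[(iii)] $\sR_b(\mu,\nu)$.
\end{enumerate}
Here the factor $1/\zz(\mu)$, from the numbering and the automorphisms of the
edges, has been cancelled against the gluing factor $\zz(\mu)$ of the rubber.

For maps which are also relative to $0$, with profile $\mu$ there, we need
only the fixed locus on which the target is not expanded at $0$. Its edges
have no moving deformations and there are no vertex terms, so only the factor
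(iii) is present.

\section{The operator formalism}\label{salg}

\subsection{Symmetric functions}

Let $\Lambda=\Q[p_1,p_2,\dots]$ be the ring of symmetric functions. The
ordinary power sums $p_k$ should not be confused with the functions $\pp_k$.
Scalars will be extended to Laurent series without further mention. The
standard facts used in this section can be found in \cite[Chapter I]{M}.
The products $p_\nu=\prod p_{\nu_i}$ and the Schur functions are related by
\begin{equation}\label{schur}
p_\nu=\sum_\la\chi^\la_\nu\,s_\la,\qquad
s_\la=\sum_\nu\frac{\chi^\la_\nu}{\zz(\nu)}\,p_\nu.
\end{equation}
Let $\eps:\Lambda\to\Q$ be the ring homomorphism with $\eps(p_1)=1$ and
$\eps(p_k)=0$ for $k>1$. Then $\eps(s_\la)=\dim\la/|\la|!$.

The cut-and-join operator $\sF$ is defined by
$\sF s_\la=\ff_{(2)}(\la)\,s_\la$. Its eigenvalues were computed by Frobenius:
\begin{equation}\label{frob}
\ff_{(2)}(\la)=\frac12\sum_i
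\left[(\la_i-i+\tfrac12)^2-(-i+\tfrac12)^2\right].
\end{equation}
By \eqref{burnside} and \eqref{schur},
\begin{equation}\label{Fb}
\sF^b\,p_\nu=\zz(\nu)\sum_{|\mu|=d}
\Hr_d^{\proj^1}\big(\mu,\nu,(2)^b\big)\,p_\mu,\qquad d=|\nu|.
\end{equation}

\subsection{The operators $\sE$}

Regard $p_m$ as a multiplication operator, and define
\begin{equation}\label{defE}
\sE_m(z)=e^{z\sF/m}\,p_m\,e^{-z\sF/m}\quad(m\ge1),\qquad
\sE_0(z)\,s_\la=\ee(\la,z)\,s_\la.
\end{equation}
These are the operators $\mathcal E_{-m}(z)$ of \cite{OP1,OP2}. The next
lemma shows that $\sE_0$ obeys the same rules as the others. Both identities
are well known: the first is used in \cite{OP1}, and the second is the hook
sum behind one-part Hurwitz numbers \cite{GJV}.

\begin{lm}\label{lmE}
For $m\ge0$ and $k\ge1$,
$$
[\sE_m(z),p_k]=\cs(kz)\,\sE_{m+k}(z),\qquad
\eps\big(\sE_m(z)\,1\big)=\frac{\cs(z)^{m-1}}{m!}.
$$
\end{lm}

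\begin{proof}
Work in variables $y_1,\dots,y_N$, with $N$ larger than all the degrees
involved. Multiplication by $\det\big(y_i^{-j+1/2}\big)$ takes $s_\la$ to
$\det\big(y_i^{\la_j-j+1/2}\big)$. Under this identification, each of our
operators becomes the sum over $i$ of a one-variable operator acting on $y_i$,
up to an additive scalar which does not depend on $\la$. By \eqref{frob} and
the definition of $\ee$, the one-variable operators are
$$
p_k:\ y^a\mapsto y^{a+k},\qquad
\sF:\ y^a\mapsto\tfrac12a^2\,y^a,\qquad
\sE_0(z):\ y^a\mapsto e^{za}\,y^a.
$$
The scalars drop out of conjugations and commutators. Conjugating $p_m$, we
find
$$
\sE_m(z):\ y^a\mapsto e^{z(a+m/2)}\,y^{a+m}
$$
for $m\geq 1$, and this formula holds for $m=0$ as well. The first identity
now follows from
$$
e^{z(a+k+m/2)}-e^{z(a+m/2)}=\cs(kz)\,e^{z(a+(m+k)/2)}.
$$

For $m=0$, the second identity says $\ee(\emptyset,z)=1/\cs(z)$. For $m\ge1$,
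expand $p_m=\sum_{j=0}^{m-1}(-1)^js_{(m-j,1^j)}$. The hook $(m-j,1^j)$ has
dimension $\binom{m-1}j$, and $\ff_{(2)}$ takes the value $m(m-1-2j)/2$ on it.
Since $\sF\,1=0$,
\[
\eps\big(\sE_m(z)\,1\big)
=\frac1{m!}\sum_{j=0}^{m-1}(-1)^j\binom{m-1}j\,e^{z(m-1-2j)/2}
=\frac{\cs(z)^{m-1}}{m!}.\qedhere
\]
\end{proof}

\begin{pr}\label{prE}
For every partition $\nu$ and every integer $m\ge0$,
\begin{equation}\label{closed}
\frac{m!}{z^m}\,\eps\big(\sE_m(z)\,p_\nu\big)
=\cS(z)^m\sum_I
\frac{\cs(z)^{|\nu_I|-1}\prod_{i\in I}\cs(\nu_iz)}
{(m+1)(m+2)\cdots(m+|\nu_I|)}.
\end{equation}
The sum is over the subsets $I\subset\{1,\dots,\ell(\nu)\}$ which contain
every $i$ with $\nu_i>1$, and $|\nu_I|=\sum_{i\in I}\nu_i$. In particular,
each $z$-coefficient of the left side is given, for all $m\ge0$, by a single
rational function of $m$ which is regular at $m=0$.
\end{pr}

\begin{proof}
Move $\sE_m(z)$ to the right through the factors of $p_\nu$, and let $I$
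record the factors at which a commutator is taken. By Lemma \ref{lmE},
$$
\sE_m(z)\,p_\nu=\sum_{I\subset\{1,\dots,\ell(\nu)\}}\
\prod_{i\notin I}p_{\nu_i}\,\prod_{i\in I}\cs(\nu_iz)\cdot
\sE_{m+|\nu_I|}(z)\,1.
$$
Applying $\eps$ gives \eqref{closed}. The last claim holds because the
$z$-coefficients of $\cS(z)^m=\exp(m\log\cS(z))$ are polynomials in $m$.
\end{proof}

\subsection{The completion coefficients}\label{scoef}

By \eqref{schur}, we have
$\sum_{|\nu|=|\la|}\ff_\nu(\la)\,p_\nu=s_\la/\eps(s_\la)$. Applying
$\sE_0(z)$ and then $\eps$, we obtain
\begin{equation}\label{fourier}
\sum_{|\nu|=|\la|}\eps\big(\sE_0(z)\,p_\nu\big)\,\ff_\nu(\la)=\ee(\la,z).
\end{equation}
Now substitute \eqref{closed} with $m=0$. A partition $\mu$ obtained from
$\nu$ by deleting parts equal to $1$ arises from
$\binom{m_1(\nu)}{m_1(\mu)}$ subsets $I$. By \eqref{pad},
$$
\ee(\la,z)=\sum_\mu
\frac{\cs(z)^{|\mu|-1}\prod_i\cs(\mu_iz)}{|\mu|!}\;\ff_\mu(\la).
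$$
The coefficient of $\ff_\mu$ has order $|\mu|+\ell(\mu)-1$ in $z$, so only
finitely many $\mu$ contribute to each power of $z$. Hence the completed
cycles exist, and their coefficients are those found in \cite{OP1}:
$$
\rho_{k,\mu}=\frac{(k-1)!}{|\mu|!}\,[z^k]\,
\cs(z)^{|\mu|-1}\prod_i\cs(\mu_iz).
$$

\section{The Gromov-Witten theory of $(\proj^1,\infty)$}\label{sP1}

\subsection{The rubber}

\begin{lm}[\cite{LLZ}]\label{rubber}
For every partition $\nu$,
$$
\zz(\nu)\sum_{b\ge0}\ \sum_{|\mu|=|\nu|}u^b\,\sR_b(\mu,\nu)\,p_\mu
=e^{-u\sF}p_\nu.
$$
\end{lm}

\begin{proof}
Apply \eqref{branch} to $\M^\bullet_{g,0}(\proj^1,\mu,\nu)$, relative to $0$
and $\infty$, with $r=b$. Lift the point class of $\Sym^b\proj^1$ to the
equivariant class of the fixed point $b\cdot\infty$. The tangent weights at
this point are $-1,\dots,-b$, so the lift restricts to $(-1)^b\,b!$ there and
to zero at the other fixed points. A fixed map with branch divisor
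$b\cdot\infty$ has no expansion at $0$. By Section \ref{srules},
$$
\Hr_d^{\proj^1}\big(\mu,\nu,(2)^b\big)=(-1)^b\,b!\;\sR_b(\mu,\nu).
$$
The lemma follows from \eqref{Fb}.
\end{proof}

\subsection{The vertices}

\subsubsection{}

We collect the vertex terms in the series
$$
\sL(a_1,\dots,a_n)=\sum_{P}\ \prod_{J\in P}\
\sum_{g\ge0}u^{2g-2}\,\sL_g\big((a_j)_{j\in J}\big),
$$
where $P$ runs over the set partitions of $\{1,\dots,n\}$. For $n=0$, the
series is $1$. Define two linear forms on $\Lambda$ by
\begin{align*}
\sV(p_\mu)&=u^{|\mu|+\ell(\mu)}\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\cdot
\sL(\mu_1,\dots,\mu_{\ell(\mu)}),\\
\sV_w(p_\mu)&=u^{|\mu|+\ell(\mu)}\prod_i\frac{\mu_i^{\mu_i}}{\mu_i!}\cdot
\sL(\mu_1,\dots,\mu_{\ell(\mu)},w).
\end{align*}
The values of $\sV_w$ are Laurent series in $u$. Their coefficients are
rational functions of $w$, regular for $w>0$.

When $w$ is a positive integer $m$, the last argument of the symmetric
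function $\sL$ may be read as one more part of $\mu$. Therefore
\begin{equation}\label{key}
\boxed{\ u\,\sV_m(f)=\frac{m!}{(um)^m}\,\sV(p_m\,f)\ }
\qquad f\in\Lambda,\quad m=1,2,3,\dots
\end{equation}

\subsubsection{}

Let $[0]$ be the equivariant class of $0\in\proj^1$. It is a lift of $\omega$.

\begin{pr}\label{prloc}
For every partition $\nu$,
\begin{align}
\sV\big(e^{-u\sF}p_\nu\big)&=\eps(p_\nu),\label{loc0}\\
\sV_w\big(e^{-u\sF}p_\nu\big)&=\frac{\eps(p_\nu)}{u^2w}
+\zz(\nu)\sum_gu^r\int_{[\M^\bullet_{g,1}(\proj^1,\nu)]^{vir}}
\frac{w\,\ev_1^*[0]}{1-w\psi_1},\label{loc1}
\end{align}
where $r=2g-2+|\nu|+\ell(\nu)$, and each $u$-coefficient in \eqref{loc1} is
expanded at $w=0$.
\end{pr}

\begin{proof}
Consider first the series
$$
\zz(\nu)\sum_gu^r\int_{[\M^\bullet_{g,0}(\proj^1,\nu)]^{vir}}1.
$$
By Section \ref{srules}, it equals
$\zz(\nu)\sum_{\mu,b}u^b\,\sR_b(\mu,\nu)\,\sV(p_\mu)$, the powers of $u$
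agreeing by \eqref{count}. By Lemma \ref{rubber}, this is
$\sV(e^{-u\sF}p_\nu)$. On the other hand, only $r=0$ contributes, for
dimension reasons. So the series equals
$\zz(\nu)\,\Hr_d^{\proj^1}(\nu)$. This is $\eps(p_\nu)$, since every
unramified cover of $\C$ is trivial. We have proved \eqref{loc0}.

Now localize the integrals in \eqref{loc1}. The class $[0]$ restricts to $1$
at $0$ and vanishes at $\infty$, so the marked point lies on a vertex. There
are two cases.

If the vertex is a contracted curve, its integral acquires the factor
$w/(1-w\psi_1)$. This includes contracted connected components of genus
$g_v\geq 1$, which meet no edge. Otherwise, the marked point is the end of an
edge of degree $a$. Then $\psi_1$ restricts to $-1/a$, and the factor
$\sL_0(a)$, which came from the infinitesimal automorphism moving that end, is
absent. The vertex contributes
$$
\frac{w}{1+w/a}=\sL_0(a,w).
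$$
In both cases, $w$ is appended to the arguments of the vertex term.

We thus obtain all the terms of $\sV_w(e^{-u\sF}p_\nu)$ except those in which
$w$ is alone on a vertex of genus $0$. The missing terms add up to
$u^{-2}w^{-1}\,\sV(e^{-u\sF}p_\nu)$, which is $\eps(p_\nu)/(u^2w)$ by
\eqref{loc0}.
\end{proof}

\subsection{The $1$-point series}

\subsubsection{}

\begin{tm}\label{cap}
For every partition $\nu$ of $d\ge0$ and every $k\ge0$,
$$
\zz(\nu)\lang\tau_k(\omega),\nu\rang^{\bullet\proj^1}_d
=[z^{k+1}]\,\eps\big(\sE_0(z)\,p_\nu\big).
$$
\end{tm}

\begin{proof}
Consider the rational function
$$
A(w)=w^{-k-1}\,[u^k]\,\sV_w\big(e^{-u\sF}p_\nu\big).
$$
By \eqref{loc1}, the constant term of its expansion at $w=0$ is $\zz(\nu)$
times the integral of $\psi_1^k\ev_1^*[0]$ over the moduli space with $r=k$.
The degree of the integrand equals the virtual dimension. Hence the constant
term is $\zz(\nu)\lang\tau_k(\omega),\nu\rang^{\bullet\proj^1}_d$.

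Next, we evaluate $A$ at a positive integer $m$. Equation \eqref{loc0} holds
for partitions of every size, so $\sV=\eps\circ e^{u\sF}$ on all of $\Lambda$.
Setting $z=um$, we find from \eqref{key} and \eqref{defE} that
$$
u\,\sV_m\big(e^{-u\sF}p_\nu\big)
=\frac{m!}{z^m}\,\eps\big(e^{u\sF}\,p_m\,e^{-u\sF}p_\nu\big)
=\frac{m!}{z^m}\,\eps\big(\sE_m(z)\,p_\nu\big).
$$
Taking the coefficient of $z^{k+1}$ gives
\begin{equation}\label{Am}
A(m)=[z^{k+1}]\,\frac{m!}{z^m}\,\eps\big(\sE_m(z)\,p_\nu\big),
\qquad m=1,2,3,\dots
\end{equation}
By Proposition \ref{prE}, the right side is given for all $m\ge0$ by a
rational function which is regular at $0$. Two rational functions which agree
at all positive integers are equal. So $A$ is regular at $0$, and \eqref{Am}
holds for $m=0$, as claimed.
\end{proof}

\subsubsection{}

Two examples illustrate the argument. For $\nu=(2)$ and $k=1$, an edge of
degree $2$ contributes $4w/(w+2)$, and two edges of degree $1$ joined by the
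rubber contribute $-2w/(w+1)$. Hence
$$
A(w)=\frac1{w^2}\left(\frac{4w}{w+2}-\frac{2w}{w+1}\right)
=\frac2{(w+1)(w+2)},
$$
in agreement with \eqref{closed}. We get
$\lang\tau_1(\omega),(2)\rang^{\bullet\proj^1}_2=A(0)/2=1/2$, the weight of
the cover $x\mapsto x^2$.

For $\nu=\emptyset$, the proof gives $u\,\sL(w)=\cS(uw)^w/\cs(uw)$. This is
the formula of Faber and Pandharipande for $1$-point linear Hodge integrals
\cite{FP1}.

\subsection{The full GW/H correspondence}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cap} and \eqref{fourier}, for every partition $\la$ of $d$,
$$
\sum_{|\nu|=d}\zz(\nu)\lang\tau_k(\omega),\nu\rang^{\bullet\proj^1}_d\,
\ff_\nu(\la)=[z^{k+1}]\,\ee(\la,z)=\frac{\pp_{k+1}(\la)}{(k+1)!}.
$$
Insert \eqref{burnside} into \eqref{degen}, and use this identity to sum over
each $\nu^i$. The left side of Theorem \ref{main} becomes
$$
\sum_{|\la|=d}\left(\frac{\dim\la}{d!}\right)^{2-2g(X)}
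\prod_{i=1}^n\frac{\pp_{k_i+1}(\la)}{(k_i+1)!}\
\prod_{j=1}^l\ff_{\eta^j}(\la).
$$
By \eqref{burnside} and the definition of the completed cycles, this is the
right side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, and D.~Zvonkine,
\emph{Integrals of $\psi$-classes over double ramification cycles},
Amer. J. Math. \textbf{137} (2015), 699--737.

\bibitem{Du} B.~Dubrovin,
\emph{Symplectic field theory of a disk, quantum integrable systems, and Schur
polynomials}, Ann. Henri Poincar\'e \textbf{17} (2016), 1595--1613.

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, and A.~Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. \textbf{146} (2001), 297--327.

\bibitem{FP1} C.~Faber and R.~Pandharipande,
\emph{Hodge integrals and Gromov-Witten theory},
Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{FP2} C.~Faber and R.~Pandharipande,
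\emph{Relative maps and tautological classes},
J. Eur. Math. Soc. \textbf{7} (2005), 13--49.

\bibitem{FanP} B.~Fantechi and R.~Pandharipande,
\emph{Stable maps and branch divisors},
Compositio Math. \textbf{130} (2002), 345--364.

\bibitem{GJV} I.~Goulden, D.~Jackson, and R.~Vakil,
\emph{Towards the geometry of double Hurwitz numbers},
Adv. Math. \textbf{198} (2005), 43--92.

\bibitem{GP} T.~Graber and R.~Pandharipande,
\emph{Localization of virtual classes},
Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{GV1} T.~Graber and R.~Vakil,
\emph{Hodge integrals and Hurwitz numbers via virtual localization},
Compositio Math. \textbf{135} (2003), 25--36.

\bibitem{GV2} T.~Graber and R.~Vakil,
\emph{Relative virtual localization and vanishing of tautological classes on
moduli spaces of curves}, Duke Math. J. \textbf{130} (2005), 1--37.

\bibitem{IP} E.~Ionel and T.~Parker,
\emph{The symplectic sum formula for Gromov-Witten invariants},
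Ann. of Math. \textbf{159} (2004), 935--1025.

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, and D.~Zvonkine,
\emph{Double ramification cycles on the moduli spaces of curves},
Publ. Math. IH\'ES \textbf{125} (2017), 221--266.

\bibitem{KO} S.~Kerov and G.~Olshanski,
\emph{Polynomial functions on the set of Young diagrams},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 121--126.

\bibitem{LR} A.-M.~Li and Y.~Ruan,
\emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds},
Invent. Math. \textbf{145} (2001), 151--218.

\bibitem{L} J.~Li,
\emph{A degeneration formula of GW-invariants},
J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem{LLZ} C.-C.~M.~Liu, K.~Liu, and J.~Zhou,
\emph{A formula of two-partition Hodge integrals},
J. Amer. Math. Soc. \textbf{20} (2007), 149--184.

\bibitem{M} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
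Oxford University Press, 1995.

\bibitem{OP1} A.~Okounkov and R.~Pandharipande,
\emph{Gromov-Witten theory, Hurwitz theory, and completed cycles},
Ann. of Math. \textbf{163} (2006), 517--560.

\bibitem{OP2} A.~Okounkov and R.~Pandharipande,
\emph{The equivariant Gromov-Witten theory of $\proj^1$},
Ann. of Math. \textbf{163} (2006), 561--605.

\bibitem{OP3} A.~Okounkov and R.~Pandharipande,
\emph{Virasoro constraints for target curves},
Invent. Math. \textbf{163} (2006), 47--108.

\bibitem{R} P.~Rossi,
\emph{Gromov-Witten invariants of target curves via symplectic field theory},
J. Geom. Phys. \textbf{58} (2008), 931--941.

\bibitem{Sp} P.~Spelier,
\emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\end{thebibliography}

\end{document}
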